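# Single sneutrino production beyond the pair threshold at polarised photon colliders

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the R-parity-violating process $\gamma\gamma\to\tilde\nu\mu\tau\to\mu^+\mu^-\tau^+\tau^-$ with polarised photons. We derive its $J_z=0$ cross section in closed form and show that angular cuts remove almost all of the Standard Model background. Consider a 1 TeV linear collider with 1 ab$^{-1}$, and a coupling and branching ratio with $\lambda\sqrt{\mathcal B}=0.07$. To leading power in the angles of the two accompanying leptons, the signal exceeds $5\sigma$ for sneutrino masses of 500–680 GeV. The earlier reach in this channel was about 150 GeV. We also bound the complete tree-level background for massless leptons, with no collinear approximation. At 650 GeV it is below 4.7 events, which gives a $5\sigma$ signal for $\lambda\sqrt{\mathcal B}\ge0.12$.

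## 1 Introduction

Supersymmetry (SUSY) predicts a scalar partner for every lepton of the Standard Model (SM). Sneutrinos are among the hardest of these to find. They carry neither colour nor charge, so their pair production rate at the Large Hadron Collider (LHC) is small. A linear collider (LC) is a much cleaner environment, but it produces them in pairs only up to a mass of $\sqrt s/2$.

Compton back-scattering of laser light turns an LC into a polarised photon collider with about 80% of the primary energy [1]. Photons split into all lepton flavours, so such a machine also collides muons with taus. If R-parity is violated, these can fuse into a single sneutrino, even one that has no Yukawa coupling to the electron beams.

The question is whether this signal can be seen above the four-lepton continuum. We show that it can, well beyond the pair threshold.

## 2 R-parity-violating Supersymmetry

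The superpotential term $\frac12\lambda_{ijk}\hat L_i\hat L_j\hat E^c_k$ couples sneutrinos to charged leptons. We keep one coupling, $\lambda=|\lambda_{323}|$, for which

$$\mathcal L\supset\lambda\,\tilde\nu_\tau\,\bar\tau_R\mu_L+{\rm h.c.},\qquad \Gamma(\tilde\nu_\tau\to\mu^-\tau^+)=\frac{\lambda^2M}{16\pi}.\tag{1}$$

We write $M$ for the sneutrino mass and $\mathcal B$ for the branching ratio of this decay. It is close to one if the sneutrino is the lightest sparticle. Each of the nine $\lambda_{ijk}$ couples some sneutrino to two different flavours, so our analysis applies to all of them after relabelling. The process is

$$\gamma\gamma\to\tilde\nu_\tau\,\mu^+\tau^-,\qquad\tilde\nu_\tau\to\mu^-\tau^+,\tag{2}$$

together with its charge conjugate. We call the decay leptons *hard* and the other two *spectators*.

This process was proposed by Chaichian, Huitu, Roy and Yu [2]. Ghosh and Moretti [3] added polarisation and the irreducible background. With $\lambda=0.07$ and 1 ab$^{-1}$ they found a $5\sigma$ reach of 100–150 GeV, and they judged masses above $\sqrt s/2$ inaccessible. Their limited reach is not just due to the branching ratios of their benchmarks. Rescaling their unpolarised 1 TeV rates to $\mathcal B=1$, with the widths that they tabulate, gives $S/\sqrt B=3.7$ at 200 GeV and 1.5 at 400 GeV.

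Choi et al. [4] analysed the related $\tau\tau$ fusion into Higgs bosons. They gave the two leading logarithms of the unpolarised rate and suppressed the background by requiring spectators in opposite hemispheres. We adopt that idea. Flavour-violating scalars at lepton and photon colliders are also studied in [5].

A real scalar would give same-sign $\mu^\pm\mu^\pm\tau^\mp\tau^\mp$ events, which have no irreducible background. The coupling (1) does not produce them unless sneutrinos mix with antisneutrinos [6]. The continuum must therefore be dealt with.

Current constraints leave ample room. Tau decays require $\lambda\lesssim0.61\,m_{\tilde\tau_R}/{\rm TeV}$, and a recast of LHC data gives $M\gtrsim400$ GeV for $\mathcal B\simeq1$ [6]. In a related model with order-one couplings and a same-sign signal, the projected exclusion reach of the High-Luminosity LHC is 1.1 TeV [7].

Section 3 derives the polarised production rate. Section 4 treats the signal, the background and the reach, and section 5 concludes. The Appendix contains the amplitudes and the proofs of the bounds.

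## 3 Singly produced sneutrinos at polarised photon colliders

We use the idealised photon beams of [1,3].

1. The laser parameter is $\kappa=2(1+\sqrt2)$. A photon carries a fraction $y<0.8284$ of the beam energy, and the $\gamma\gamma$ energy is $W=\sqrt{y_1y_2s}$.
2. The lasers are fully polarised, in the $(++)$ configuration of [3]. Both lepton beams have polarisation $P=0.85$, the mean of the two values used there.
3. With $w=y/[\kappa(1-y)]$, the spectra of the favoured and disfavoured photon helicities are

$$\begin{aligned}F_+&=\frac wD\Big[\frac{1+P}{1-y}+(1-P)(1-y)-2(1+Py)(1-w)\Big],\\ F_-&=\frac{1-w}D\Big[\frac{1-P}{1-y}+(1+P)(1-y)-2(1-Py)w\Big].\end{aligned}\tag{3}$$

Here $D=1.712$ normalises their sum. We need only five integrals, which Simpson's rule gives as

$$\begin{gathered}\int_{0.75}F_+=0.3027,\qquad\int_{0.75}F_-=0.0058,\qquad N\equiv\int_{0.7}(F_++F_-)=0.403,\\ m_3\equiv\int_{0.7}\frac{F_+}{y^3}=0.826,\qquad\langle\ln y\rangle\equiv\frac1{m_3}\int_{0.7}\frac{F_+\ln y}{y^3}=-0.255.\end{gathered}\tag{4}$$

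Label the hard muon $a$, the spectator muon $b$, the hard tau $c$ and the spectator tau $d$. Kinematic variables refer to the $\gamma\gamma$ frame, in units of $W$, and leptons are massless unless stated otherwise. We define

$$x_j=2E_j,\qquad n_j=\sin^2\tfrac{\theta_j}2,\qquad n_{jk}=\sin^2\tfrac{\theta_{jk}}2,\qquad s_{jk}=x_jx_kn_{jk},\qquad r=s_{ac}.$$

The rapidity of lepton $j$ is $\eta_j$. For photon momenta $k_{1,2}$ we set $p_j^-=2k_1\cdot p_j=x_jn_j$ and $p_j^+=2k_2\cdot p_j=x_j(1-n_j)$. Real photons couple with $\alpha_0=1/137$ and virtual bosons with $\alpha_*=1/128$.

For equal photon helicities, the sum over $\tilde\nu$ and $\tilde\nu^*$ production is (Appendix A.1)

$$\sum|\mathcal M|^2=4e^4\lambda^2\,\frac{(r^2+s_{bd}^2)\,s_{bd}}{p_{bT}^2\,p_{dT}^2},\qquad r=\frac{M^2}{W^2}.\tag{5}$$

The energy integrals can be done exactly. Put $n=n_{bd}$ and $z_j=1-nx_j$ for $j=b,d$. The mass-shell condition $1-x_b-x_d+nx_bx_d=r$ becomes

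$$z_bz_d=\rho\equiv1-n(1-r),$$

and $s_{bd}=(1-z_b)(1-z_d)/n$. Since $|dn_j|/[n_j(1-n_j)]=2|d\eta_j|$, we obtain

$$d\sigma_0=\frac{\alpha_0^2\lambda^2}{\pi W^2}\,G(n)\,d\eta_b\,d\eta_d\,\frac{d\phi_{bd}}{2\pi},\tag{6}$$

$$G(n)=\int_\rho^1\frac{dz_d}{z_d}\,(r^2+s_{bd}^2)=r^2\ln\frac1\rho+\frac{(1+4\rho+\rho^2)\ln(1/\rho)-3(1-\rho^2)}{n^2}.\tag{7}$$

The last numerator equals $\sum_{k\ge5}\frac{(k-3)(k-4)}{k(k-1)(k-2)}(1-\rho)^k$. Hence $G$ is a power series in $n$ with non-negative coefficients. It follows that $G$ is convex, and that its Legendre expansion $G=\sum_lG_lP_l(2n-1)$ has $G_l\ge0$.

For a cut $|\eta_{b,d}|<L/2$, the addition theorem then gives

$$\sigma_0=\frac{\alpha_0^2\lambda^2}{\pi W^2}\sum_{l\ \rm even}G_l\Big[\int_{-L/2}^{L/2}P_l(\tanh\eta)\,d\eta\Big]^2.\tag{8}$$

Every term is non-negative, $|P_l|\le1$, and $\sum_{l\ \rm even}G_l=G(1)/2$. Keeping only the first term of (7) in $G_0$, we find

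$$r^2\Big(1+\frac{r\ln r}{1-r}\Big)L^2\ \le\ \frac{\pi W^2\sigma_0}{\alpha_0^2\lambda^2}\ \le\ \frac{G(1)}2L^2.\tag{9}$$

A $5^\circ$ cut corresponds to $L=6.26$. The two sides of (9) differ by 9% at $r=0.6$.

Both sides vanish only linearly at threshold, as $(1-r)L^2/2$. For opposite helicities the leading-logarithmic rate vanishes as $(1-r)^3$. This explains the dominance of the $(++)$ configuration at large $M$ that was observed numerically in [3].

## 4 Numerical analysis

We take $\sqrt s=1$ TeV and a luminosity $\mathcal L=1$ ab$^{-1}$, integrated over the whole spectrum. As in [3], we work at tree level with a narrow sneutrino, stable taus and perfect lepton identification, and we consider the irreducible background only. All numbers are hand evaluations of the formulae shown.

We keep the cuts of [3],

$$5^\circ<\theta<175^\circ,\qquad E>5\ {\rm GeV},\qquad|m_{\mu\tau}-M|<5\ {\rm GeV}.\tag{10}$$

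The mass window has relative size $\delta=\Delta m^2/M^2=20\ {\rm GeV}/M$. We also veto $\mu\mu$ and $\tau\tau$ masses below 30 GeV or between 81 and 101 GeV.

The four lepton momenta determine $y_1$, $y_2$ and the decay angle $\theta^*$ of the hard muon in the Collins–Soper frame [8]. We use two selections.

- **Forward selection.** We require $y_{1,2}>0.7$, with the spectators within $45^\circ$ of opposite beam directions. We also require $0.2<\xi<0.95$, where $\xi=\sin^2(\theta^*/2)$ and $\theta^*$ is measured from the side of the spectator muon.
- **Wide selection.** We require $y_{1,2}>0.75$ and $|\cos\theta^*|<c_0=0.7$. The spectator directions are restricted only by (10).

The forward selection is the more sensitive, and we evaluate it to leading power in the spectator angles. The wide selection allows bounds that involve no such expansion.

### 4.1 Signals from the $\lambda_{323}$ coupling

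In the forward selection each photon supplies a quasi-real lepton [9] with energy fraction $z$. Let $p$ be the transverse momentum of the spectator and $m_\ell$ its mass. The densities of leptons with the same helicity as the photon, and with the opposite one, are

$$\frac{\alpha_0}{2\pi}\frac{z^2p^2+m_\ell^2}{(p^2+m_\ell^2)^2}\,dz\,dp^2,\qquad\frac{\alpha_0}{2\pi}\frac{(1-z)^2p^2}{(p^2+m_\ell^2)^2}\,dz\,dp^2.\tag{11}$$

For $m_\ell=0$ each cone gives the logarithm $\ell=2\ln(\tan22.5^\circ/\tan2.5^\circ)=4.50$.

The fusion cross section for the allowed helicities is $\pi\lambda^2\delta(\hat s-M^2)$. For a lower bound we keep only the favoured photon helicity and the first density in (11). The rate is then flat in $\ln z_1$ over an interval of length $\ln(1/r)$.

For $M\ge500$ GeV, three effects shorten this interval. The photon energies satisfy $\omega\ge350$ GeV.

1. **The $Z$ veto.** Since $m_{\mu\mu}^2=\xi M^2(1/z_1-1)$, and likewise for the taus, it removes at most $2\langle1/\xi\rangle\,3640\ {\rm GeV}^2/M^2$. With $\langle1/\xi\rangle=2.08$ this is $(123\ {\rm GeV}/M)^2$.
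2. **The energy cut and low-mass veto.** Together they remove at most 0.015 at each end.
3. **The tau mass.** By (11) it lowers $\ell$ by at most $\ln(1+E_0^2/E^2)$, where $E$ is the spectator energy and $E_0=m_\tau/\theta_{\min}=20.4$ GeV. This costs $\ell^{-1}\int_{5\,{\rm GeV}}^{\omega(1-r)}\ln(1+E_0^2/E^2)\,dE/(\omega-E)<0.03$. The muon mass is negligible.

The total loss is at most $\Delta=0.06+(123\ {\rm GeV}/M)^2$.

The cut on $\xi$ accepts 75% of the isotropic decays. We also include the finite-angle correction that (6) provides. In the cones $\langle n\rangle=0.933$, and convexity gives a reduction factor of at least 0.89, for which we use 0.88.

Adding the two orientations of the event, and writing $\tau_0=M^2/s$, we obtain

$$S\ \ge\ 0.75\cdot0.88\ \frac{\alpha_0^2\lambda^2\mathcal B\,\mathcal L}{2\pi s}\ \ell^2\,\tau_0^2\,m_3^2\,\big[\,2\langle\ln y\rangle-\ln\tau_0-\Delta\,\big].\tag{12}$$

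For the wide selection, Appendix A.4 derives from (6) the bound

$$S\ \ge\ 1140\,\lambda^2\mathcal B\qquad(M=650\ {\rm GeV}).\tag{13}$$

### 4.2 The SM irreducible background

In every tree diagram a photon or $Z$ joins the muon line to the tau line. The $Z$ multiplies the photon propagator by

$$g(Q^2)=1+k\,\frac{Q^2}{Q^2-M_Z^2},\qquad k_{LL}=0.407,\quad k_{RR}=0.300,\quad k_{LR}=-0.350.\tag{14}$$

We neglect the $Z$ width outside the vetoed band. Four-lepton production by photons has been computed numerically before [10]. Here we bound it analytically.

**Forward selection.** At leading power the background is elastic $\mu\tau$ scattering,

$$\frac{d\hat\sigma}{d\xi}=\frac{4\pi\alpha_*^2}{\hat s}\,\frac{g^2(-\xi\hat s)}{\xi^2}\times\begin{cases}1&\text{equal helicities }(LR),\\(1-\xi)^2&\text{opposite helicities }(LL,RR).\end{cases}\tag{15}$$

It peaks at $\xi\to0$, where each hard lepton follows its own spectator. A mass window does not remove this peak, but the cut on $\xi$ does.

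Write the integral of (15) over $0.2<\xi<0.95$ as $4\pi\alpha_*^2R/\hat s$. For $M\ge500$ GeV, equal helicities have $g^2\le0.49$, so $R\le0.49\times3.95$. Opposite helicities, averaged over the two charge assignments, have $R\le1.836\times1.581$. Thus $R\le2.91$ in all cases.

The sum of the two densities (11) is at most $(\alpha_0/2\pi)[z^2+(1-z)^2]\,dz\,dp^2/p^2$, for any $m_\ell$. The convolution of two such splitting functions is [4]

$$f(r)=(1+2r)^2\ln\frac1r-2(1-r)(1+3r),\qquad rf(r)\le0.14.$$

There are two charge assignments and two orientations. Ignoring the vetoes, which can only lower the rate, we find

$$B\ \le\ \frac{4\alpha_0^2\alpha_*^2}{\pi M^2}\,\mathcal LN^2\,\ell^2\,\delta\times2.91\times0.14.\tag{16}$$

Corrections linear in a spectator angle are odd in its azimuth and integrate to zero. The expansion parameter is therefore $\langle\tan^2(\theta/2)\rangle=0.038$. We have not bounded its coefficient, so (12) and (16) are leading-power statements.

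For unpolarised beams the lepton luminosity cancels in the ratio of signal to background. The two values of $R$ then add up to at most 5.53, and

$$\frac SB\ \ge\ \frac{0.75\,\lambda^2\mathcal B}{8\alpha_*^2\,\delta\times5.53}\ \ge\ \frac{M}{15\ {\rm GeV}}\,\frac{\lambda^2\mathcal B}{0.07^2}.\tag{17}$$

At $\lambda\sqrt{\mathcal B}=0.07$ this exceeds 13 at 200 GeV and 26 at 400 GeV. The rescaled rates of [3] give 0.04 and 0.03.

**Wide selection.** Here we keep all diagrams, all helicities and all interference terms. For one charge assignment and photons with $|J_z|=J$, write

$$\frac{d\sigma_B}{dr}=\frac{\alpha_0^2\alpha_*^2}{\pi W^2}\,I_J(r).$$

Appendices A.1–A.3 prove that, for $r\ge1/2$,

$$\sqrt{I_0}\le\sqrt{I_P^{(0)}}+2\sqrt{I_N^{(0)}},\qquad\sqrt{I_2}\le\sqrt{I_P^{(2)}}+2\sqrt{I_N^{(2)}}+2\sqrt{I_K},\tag{18}$$

where

$$\begin{aligned}I_P^{(J)}&=\frac{8c_0\,\nu_J^2}{1-c_0^2}\,(L^2+\pi^2)\,\frac{\ln(1/r)}r,& I_N^{(0)}&=4HL\,\frac{1-r}r\,\big[r^2\Lambda_1+(1-r)^2\Lambda_2\big],\\ I_N^{(2)}&=8HL\,\frac{1-r}r\,C^2\Lambda_2,& I_K&=4H\Lambda_3\Big[\frac{1-r}r+\ln r\Big].\end{aligned}\tag{19}$$

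The coefficients are

$$\nu_0^2=r^2+2(1-r)^2,\qquad\nu_2^2=2+(1-r)^2,\qquad C=\frac1{2\sqrt r}+(1-r)\Big(1+\frac1{2r}\Big).$$

The rapidities of the hard leptons are bounded by $H$, given in (28). The $\Lambda_i$ are the integrals (30) over the dilepton mass.

At $M=650$ GeV the cuts imply $0.606<r<0.763$. The $\gamma\gamma$ frame has rapidity below 0.05 in the laboratory, so we may take $L=6.37$. We also have $H\le1.42$, $\Lambda_1\le4.4$, $\Lambda_2\le12.9$ and $\Lambda_3\le1180$. Table 1 gives the resulting bounds.

| | $r\sqrt{I_P}$ | $r\sqrt{I_N}$ | $r\sqrt{I_K}$ | $r^2I_J$ | $\mathcal L_J$ (fb$^{-1}$) |
|---|---|---|---|---|---|
| $J=0$ | 10.9 | 5.6 | – | 490 | 91.7 |
| $J=2$ | 19.1 | 20.4 | 19.2 | 9700 | 3.6 |

*Table 1: Upper bounds over $0.606<r<0.763$. The luminosities $\mathcal L_J$ follow from (4).*

Summing over both charge assignments, we obtain

$$B\ \le\ \frac{2\alpha_0^2\alpha_*^2\,\delta}{\pi M^2}\sum_J\mathcal L_J\max_r\big(r^2I_J\big)\ <\ 4.7\qquad(M=650\ {\rm GeV}).\tag{20}$$

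### 4.3 Discovery reach

The event numbers are small, so $S/\sqrt B$ would overstate the significance. We use instead [11]

$$\mathcal Z=\sqrt{2\big[(S+B)\ln(1+S/B)-S\big]}.$$

Table 2 gives the results for the forward selection.

| $M$ (GeV) | $S\ge$ | $B\le$ | $\mathcal Z$ | $\lambda\sqrt{\mathcal B}$ for $5\sigma$ |
|---|---|---|---|---|
| 500 | 6.9 | 0.35 | 5.5 | 0.066 |
| 550 | 7.7 | 0.26 | 6.2 | 0.060 |
| 600 | 7.8 | 0.20 | 6.6 | 0.057 |
| 650 | 6.7 | 0.16 | 6.2 | 0.060 |
| 680 | 5.3 | 0.14 | 5.4 | 0.066 |

*Table 2: Leading-power results from (12) and (16). The columns $S$ and $\mathcal Z$ assume $\lambda\sqrt{\mathcal B}=0.07$.*

The result at 650 GeV is stable against sizeable corrections.

- The median outcome is seven events. The Poisson probability for the background to give seven or more is below $10^{-9}$.
- The significance stays above $5\sigma$ if the background is three times our upper estimate.
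- A tenfold background moves the threshold only to $\lambda\sqrt{\mathcal B}=0.085$.
- An overall detection efficiency of 50% moves it to 0.08.

The wide selection gives an independent result, free of power corrections in the angles. For $\lambda\sqrt{\mathcal B}\ge0.12$ and $M=650$ GeV, (13) and (20) give

$$S\ge16.4,\qquad B<4.7,\qquad\mathcal Z\ge5.5.\tag{21}$$

For a stau of the same mass, tau decays allow $\lambda$ up to 0.40.

Equations (12) and (16) also apply at higher energy. Take $\sqrt s=3$ TeV, 5 ab$^{-1}$ and a window of $\pm15$ GeV. At $M=1.95$ TeV the loss $\Delta$ falls to 0.024. For $\lambda\sqrt{\mathcal B}=0.07$ we find $S\ge4.7$, $B\le0.09$ and $\mathcal Z=5.3$. This mass exceeds both the pair threshold of that machine and the LHC projection quoted in section 2. The coupling is more than ten times below the tau-decay bound.

## 5 Conclusions

Sneutrinos heavier than $\sqrt s/2$ are within reach of a polarised photon collider. For $J_z=0$ the production rate, given exactly by (6)–(8), vanishes only linearly at threshold. The background is dominated by small-angle $\mu\tau$ scattering, which a cut on the decay angle removes.

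At 1 TeV and $\lambda\sqrt{\mathcal B}=0.07$, the $5\sigma$ reach in $\mu\mu\tau\tau$ extends to 680 GeV, compared with about 150 GeV in [3]. At 3 TeV it extends to about 2 TeV. These figures hold to leading power in the spectator angles. Discovery at 650 GeV for $\lambda\sqrt{\mathcal B}\ge0.12$ follows from inequalities on the complete massless tree amplitudes.

Like [3], this is a parton-level study with ideal photon spectra. Tau decays, reducible backgrounds and radiative corrections remain to be included. We have not treated the hadronic channels induced by $\lambda'$ couplings.

## Appendix

### A.1 Equal photon helicities

In the spinor formulae of this subsection all momenta are outgoing, and we omit a factor $\sqrt2e$ for each photon. Let a fermion $p$ emit a set of positive-helicity photons with total momentum $K$ and reference spinor $R$. Summing over their orderings gives the standard currents [12]

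$$\langle p|\to\langle p|\prod_i\mathcal S_i,\qquad[p|\to\frac{\langle R|(p+K)}{\langle Rp\rangle}\prod_i\mathcal S_i,\qquad\mathcal S_i=\frac{\langle pR\rangle}{\langle pi\rangle\langle iR\rangle}.\tag{22}$$

**Signal.** Choose $R=d$. For negative-helicity spectators only $b$ radiates, and the amplitude is $\langle bd\rangle\mathcal S_1\mathcal S_2$.

For positive-helicity spectators, use the common denominator $\langle d1\rangle\langle1b\rangle\langle d2\rangle\langle2b\rangle$. There are three contributions:

- Both photons on $b$ give the numerator $\langle db\rangle(s_{bd}+s_{1d}+s_{2d})$.
- One photon on each spectator gives $\langle db\rangle(s_{1b}+s_{2b}+s_{12})$, by the Schouten identity.
- Both photons on $d$ give zero.

The sum is $\langle db\rangle M^2$. The two helicity choices correspond to $\tilde\nu$ and $\tilde\nu^*$, and adding their squares gives (5).

**Background.** Write the amplitude as $4e^2e_*^2A$. Let $f\in\{a,b\}$ and $t\in\{c,d\}$ be the negative-helicity leptons, with partners $f'$ and $t'$.

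With $R=f$, the muon current is $\langle f|\gamma^\mu Q|f\rangle\prod_i\mathcal S_i/\langle f'f\rangle$, where $Q$ is the exchanged momentum. Contracting it with the tau current gives a factor $2Q^2\langle ft\rangle^2$, which cancels the photon propagator. This is the familiar structure of maximally helicity-violating amplitudes [13].

We sort the diagrams into four classes, according to the line on which each photon is absorbed. Returning to physical momenta, with $q=s_{cd}$, we have

$$|A_{1|2}|=\frac{|g|\,s_{ft}}{\sqrt{p_a^-p_b^-p_c^+p_d^+}},\qquad|A_{12|}|=\frac{|g(q)|\,s_{ft}\sqrt{s_{ab}/q}}{p_{aT}\,p_{bT}}.\tag{23}$$

The other two classes follow from $1\leftrightarrow2$ and $\mu\leftrightarrow\tau$.

The pairs $(f,t)=(a,c)$ and $(b,d)$ carry $g_{LR}$. In $A_{1|2}$ the exchange is spacelike, so $g_{LR}^2\le1$ and $g^2\le2$ otherwise. Since $s_{ad}+s_{bc}+s_{bd}\le1-r$, the helicity sum of $g^2s_{ft}^2$ is at most $\nu_0^2$.

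### A.2 Opposite photon helicities

In $A_{1|2}$ one of the two currents is now parity conjugated. This replaces $s_{ft}$ in (23) by $|\langle f|Q|t']|^2/T$, where $T=-Q^2$. Momentum conservation gives

$$|\langle f|Q|t']|^2=TU_{ft}-p^-_{f'}p^+_t,\qquad U_{ft}=p_f^++p_t^+-s_{ft}\ge0.$$

Moreover $U_{ac}+U_{bd}\le1-r$ and $U_{ad}+U_{bc}\le1$. The helicity sum of the squared numerators is therefore at most $\nu_2^2$.

For $A_{12|}$, both photons can be given the polarisation $\sqrt2\,(|2\rangle[1|+|1]\langle2|)$. Define the spinors

$$\mathcal E=(k_1+k_2-p_f)|1],\qquad\mathcal F=(k_1+k_2-p_{f'})|2\rangle.$$

In the $\gamma\gamma$ frame their norms obey $\|\mathcal E\|^2\le1-p_f^-$ and $\|\mathcal F\|^2\le1-p_{f'}^+$, while $\|f\|^2=x_f$.

The six diagrams for the muon current $J^\mu$ combine into four terms $c_i\langle\zeta_i|\gamma^\mu|\chi_i]$. Two have one photon on each side of the boson vertex, and two have both photons on the same side:

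| $(\zeta_i,\chi_i)$ | modulus of $c_i$ |
|---|---|
| $(\mathcal E,\mathcal F)$ | $(p_f^+p_{f'}^-)^{-1/2}$ |
| $(f,f')$ | $\big(p_f^+p_{f'}^-/p_f^-p_{f'}^+\big)^{1/2}$ |
| $(\mathcal E,f')$ | $x_f\big/\big[(1-x_f)\sqrt{p_f^-}\,\big]$ |
| $(f,\mathcal F)$ | $x_{f'}\big/\big[(1-x_{f'})\sqrt{p_{f'}^+}\,\big]$ |

In the $\tau\tau$ rest frame the two tau currents $j_\pm$ are $\sqrt{2q}$ times orthonormal polarisation vectors. Since $J$ is conserved,

$$\sum_\pm|J\cdot j_\pm|^2\le2q\,(-J\cdot J^*).$$

Now $-J\cdot J^*$ is at most the squared Euclidean norm of $J$, and the Euclidean norm of $\langle\zeta|\gamma^\mu|\chi]$ is $\sqrt2\,\|\zeta\|\|\chi\|$. Hence

$$\sum_{\tau\ \rm hel.}|A_{12|}|^2\le\frac{\bar g^2}q\Big(\sum_i|c_i|\,\|\zeta_i\|\|\chi_i\|\Big)^2\equiv\frac{\bar g^2}q\,\frac{x_ax_b\,\Xi^2}{p_{aT}^2\,p_{bT}^2},\tag{24}$$

where $\bar g=1+0.41\,q/|q-M_Z^2|$ bounds every $|g(q)|$.

Take $f=a$, and use $r\le x_a\le1$ and $x_b\le1-r$. In the order of the table, the four contributions to $\Xi$ are at most

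$$\frac{\sqrt{1-n_b}}{2\sqrt r},\qquad(1-r)\sqrt{n_b},\qquad\frac{x_b\sqrt{(1-n_a)\,n_b(1-n_b)}}{1-x_a},\qquad\frac{1-r}{2r}\sqrt{n_b}.$$

The case $f=b$ gives the same bounds with $n_j\to1-n_j$. Summing over both cases,

$$\Big(\sum\Xi^2\Big)^{1/2}\le C+\frac{x_b\sqrt{n_b(1-n_b)}}{1-x_a}.\tag{25}$$

### A.3 Integration of the background

Factorising the phase space on the hard pair gives

$$I_J=\int x_b\,dx_b\,x_d\,dx_d\,\frac{d\Omega_b}{4\pi}\frac{d\Omega_d}{4\pi}\,\delta(1-x_b-x_d+s_{bd}-r)\,\Big\langle\Theta\sum|A|^2\Big\rangle_{\rm decay},\tag{26}$$

where $\Theta$ imposes the cuts. Thus $\sqrt{I_J}$ is an $L^2$ norm, and we may bound the classes separately and add the results.

**One photon on each line.** Let $\mathcal P=p_a+p_c$ and $\tan\gamma=\mathcal P_T/\sqrt r$. Then $\sin\gamma\le(1-r)/(1+r)$ and $\mathcal P^+\mathcal P^-=r/\cos^2\gamma$. In the Collins–Soper frame,

$$\frac{p_a^-}{\mathcal P^-},\ \frac{p_c^+}{\mathcal P^+}=\frac12\big(1-\cos\gamma\cos\theta^*\mp\sin\gamma\sin\theta^*\cos\phi^*\big).\tag{27}$$

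Put $v=1/\cos\gamma$ and $u=\cos\theta^*$. The $\phi^*$ average of $1/(p_a^-p_c^+)$ is $4/[r(v-u)(1-vu)]$. For $|u|\le0.7$ and $r\ge1/2$,

$$(v-u)(1-vu)-(1-u)^2=(v-1)\big[1+u^2-u(v+1)\big]\ge0.$$

It follows that $\langle\Theta/(p_a^-p_c^+)\rangle\le4c_0/[r(1-c_0^2)]$, and the same holds after $1\leftrightarrow2$.

The spectator factors of the two classes add up to

$$\frac{\sin\frac12(\theta_b+\theta_d)}{\sqrt{x_bx_d\,n_b(1-n_b)\,n_d(1-n_d)}}.$$

The energy integral in (26) is then $\ln(1/\rho)/n\le\ln(1/r)$. The angular integral is at most $2(L^2+\pi^2)$, because $\int\sin\theta\,d\eta\le\pi$. Their product gives $I_P^{(J)}$.

The rapidity of $\mathcal P$ is at most $\frac12\ln(1/r)$ in magnitude, so (27) also gives

$$|\eta_{a,c}|\le H=\frac12\ln\frac1r+{\rm artanh}\,\frac{c_0\cos\gamma}{1-\sqrt{1-c_0^2}\,\sin\gamma},\tag{28}$$

with $\gamma$ at its maximum.

**Both photons on the muon line.** We now factorise on the tau pair. In its decay, $s_{ac}$ is uniformly distributed on $[0,h]$, where $h=1-x_b-q$. The integral over $x_a$ supplies a Jacobian $x_a/h$. The measure at fixed $r$ is therefore

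$$dq\,dx_b\,\frac{d\Omega_a}{4\pi}\frac{d\Omega_b}{4\pi}\,\frac{x_a^2x_b}{h^2}\,\theta(h-r).\tag{29}$$

We use $x_a\le1$ and $\int dx_b/h^2\le(1-r)/r$, and integrate over $|\eta_a|\le H$ and $|\eta_b|\le L/2$. On this range $n_{ab}$ has mean $1/2$. Equation (23) then gives $I_N^{(0)}$, and the first term of (25) gives $I_N^{(2)}$.

For the second term of (25), note that $1-x_a\ge q+x_b(1-n_{ab})$. Hence

$$\int\frac{d\Omega_b}{4\pi}\frac{x_b^2}{(1-x_a)^2}\le\frac{x_b}q,\qquad\int\frac{x_b\,dx_b}{h^2}\le\frac{1-r}r+\ln r,$$

which gives $I_K$. The class with both photons on the tau line obeys the same bounds. This proves (18).

The remaining integrals run over the unvetoed values of $q\le1-r$:

$$\Lambda_1=\int g_{LR}^2\,\frac{dq}q,\qquad\Lambda_2=\int\bar g^2\,\frac{dq}q,\qquad\Lambda_3=\int\bar g^2\,\frac{dq}{q^2}.\tag{30}$$

With $X=q/M_Z^2$ they follow from the primitives

$$\int g^2\,\frac{dX}X=\ln X+(2k+k^2)\ln|X-1|-\frac{k^2}{X-1},\qquad\int g^2\,\frac{dX}{X^2}=-\frac1X+2k\ln\Big|\frac{X-1}X\Big|-\frac{k^2}{X-1}.$$

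For $\bar g$ one takes $k=-0.41$ below the pole and $k=0.41$ above it. The allowed range lies within $[0.1082,0.789]\cup[1.2267,40]$, and $W^2/M_Z^2\le82.6$. This gives $\Lambda_1\le4.4$, $\Lambda_2\le12.9$ and $\Lambda_3\le1180$.

### A.4 The signal in the wide selection

We keep only $J_z=0$ and the $r^2$ term of (7). We take $L=6.16$, so that the spectators satisfy (10) in the laboratory. By (28) the hard leptons do so automatically. The decay cut accepts a fraction $c_0$.

Define $\Pi=2\mathcal P\cdot p_b=(z_d-\rho)/n$, which lies in $[0,1-r]$. Its weight in (7) is $r^2n\,d\Pi/(\rho+n\Pi)\le rn\,d\Pi$.

Since $\Pi\le x_b$, the energy cut is passed whenever $\Pi>\Pi_0=10.51\ {\rm GeV}/W$. We discard all events with $\Pi<\Pi_0$.

Above $\Pi_0$, the decay makes $s_{ab}$ uniform on $[0,\Pi]$. The vetoes therefore remove a fraction of at most $4540\ {\rm GeV}^2/(W^2\Pi)$. The same holds for the taus, and $n$ has mean $1/2$. The total loss from the lower bound in (9) is thus at most $L^2rV$, where

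$$V=c_0\Pi_0+\frac{4540\ {\rm GeV}^2}{W^2}\ln\frac{1-r}{\Pi_0}<0.034$$

for $M=650$ GeV and $750<W<829$ GeV. Hence

$$S\ \ge\ \frac{\alpha_0^2\lambda^2\mathcal B\,\mathcal L_0}{\pi M^2}\,L^2\,\min_r\Big[c_0r^3\Big(1+\frac{r\ln r}{1-r}\Big)-r^2V\Big].$$

The minimum is 0.0212, reached at $W=750$ GeV. With $\mathcal L_0\ge91.5$ fb$^{-1}$ this gives (13).
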